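\documentclass[twocolumn,prd,nofootinbib]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\mpl}{m_{\rm Pl}}
\begin{document}

\title{dRGT Massive Gravity from a Ghost-Free Higgs Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a polynomial, metric-free Poincar\'e gauge theory with two phases. One is General Relativity. The other is dRGT massive gravity, with arbitrary parameters, together with a healthy Higgs scalar. We then show that the first phase can evolve into the second. For a Mexican hat potential on de Sitter space and a large enough Higgs coupling, there are exact nonsingular solutions on which the graviton starts massless, crosses the range $0<m^2<2H^2$ that is forbidden for a constant mass, and ends in the dRGT vacuum. They have no ghost or gradient instability at any time. The proof rests on an exact formula for the metric seen by the helicity-0 mode when the mass is an arbitrary function on spacetime. On the same class of backgrounds, the formula excludes a homogeneous transition during expansion and the coexistence of the two phases in flat space.
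\end{abstract}

\maketitle

\subsection*{Introduction}
A gauge boson can be massless in one state of a theory and massive in another, and the Higgs field can carry the system between the two. It is natural to ask whether the graviton can do the same. The massive side is well understood. The dRGT theory \cite{dRG,dRGT} has five degrees of freedom and no Boulware-Deser ghost \cite{BD,HRS,HR}. However, its mass and its fiducial metric are put in by hand.

One might hope that a Higgs field would raise the cutoff $\Lambda_3=(m^2\mpl)^{1/3}$. This is now excluded: in four dimensional flat space, no finite set of scalars and vectors softens the $E^6$ growth of the tree amplitudes \cite{BHR}. Two other questions remain. Is the dRGT theory the broken phase of a gauge theory with no background metric? Can that phase be reached from one with a massless graviton?

On the first question, the dRGT potential has been obtained from non-linear realizations, with the breaking assumed \cite{GHPS,GHJT}. Torabian \cite{Torabian} proposed to obtain it, together with a Higgs scalar, from a topological Poincar\'e gauge action. We take our starting point from that proposal, but we explain below that its action contains neither a massive graviton nor a propagating scalar.

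On the second question, the mass can be made a function of a scalar without reviving the Boulware-Deser ghost \cite{DAmico,HPZ}. Stability conditions for such cosmologies were found in \cite{GHLMT}. For time dependent mass parameters, the metric seen by the helicity-0 mode was computed in the decoupling limit in \cite{dRFT}. A model in which the mass appears at the electroweak transition was proposed recently \cite{Kanambaye}. To our knowledge, none of these works gives a solution that runs from $m=0$ to the dRGT vacuum and is shown to be free of ghosts. In de Sitter space there even seems to be an obstruction, since the mass must cross the range $0<m^2<2H^2$, where the helicity-0 mode is a ghost \cite{Higuchi}. Spin 2 fields coupled to a rolling scalar are known to evade this bound \cite{KR,BCKS}, but with actions that differ from that of massive gravity.

In this note we answer both questions in the classical theory. We give a metric-free action whose symmetric phase is General Relativity and whose Higgs phase contains the full dRGT family. Every solution of the Higgs equation on Minkowski or de Sitter space lifts to an exact solution of this theory. On all these backgrounds we find the necessary and sufficient condition for the absence of ghosts and gradient instabilities, without taking a decoupling limit. We use it to prove that the Higgs field can roll from the top of its potential to the dRGT vacuum while the condition holds throughout. Finally, we show which other kinds of transition it forbids.

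\paragraph*{The dRGT Potential Terms}
We use signature $(-+++)$ and omit wedge symbols. Let $\theta^a$ and $f^a$ be vierbeins for metrics $g_{\mu\nu}$ and $f_{\mu\nu}$, with $\epsilon_{abcd}\theta^a\theta^b\theta^c\theta^d=4!\sqrt{-g}\,{\rm d}^4x$. Put $k^a=\theta^a-f^a={\cal K}^a{}_b\theta^b$ and define
\ba\label{W} {\cal W}&=&\epsilon_{abcd}k^ak^b\big(\theta^c\theta^d+\tfrac23\alpha_3k^c\theta^d+\tfrac16\alpha_4k^ck^d\big)\nn\\
&=&4\,{\cal U}\sqrt{-g}\,{\rm d}^4x .\ea
Here ${\cal U}={\cal U}_2+\alpha_3{\cal U}_3+\alpha_4{\cal U}_4$, and ${\cal U}_n$ are the elementary symmetric polynomials of ${\cal K}$. The relative Lorentz orientation of the two frames is an auxiliary field. Its equation is solved by symmetric ${\cal K}_{ab}$ \cite{HinR}, and this is the only solution near ${\cal K}=0$ because ${\cal U}_2$ is non-degenerate in ${\cal K}_{[ab]}$. We work on this branch. Then ${\cal K}=1-\sqrt{g^{-1}f}$, and $m^2\mpl^2\,{\cal U}$ is the general dRGT mass term that admits $g=f$.

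\paragraph*{The Need for a Second Frame}
The action of \cite{Torabian} contains one Poincar\'e connection $(\omega^{ab},e^a)$, a vector $\phi^a$ and a singlet $\varphi$. A Lagrange multiplier fixes $\varphi^2=v^2$, so $\varphi$ does not propagate. For $\varphi=v$ the remaining terms depend on $e^a$ and $\phi^a$ only through $E^a={\rm D}\phi^a+ve^a$. Apart from the Euler density, they are $\epsilon_{abcd}R^{ab}E^cE^d$ and $\epsilon_{abcd}E^aE^bE^cE^d$. The equations of $e^a$ and $\omega^{ab}$ are therefore the Einstein-Cartan equations for $E^a$, whatever the value of ${\rm D}\phi^a$. Expanding the quartic term around a non-zero ${\rm D}\phi^a$ does give polynomials of dRGT type. But the same shift occurs in the curvature term, and the graviton stays massless. We therefore introduce an independent second frame.

\subsection*{The Action}
We keep the Poincar\'e connection $(\omega^{ab},e^a)$ and the 0-forms $\phi^a$ and $\varphi$. Let ${\rm D}$ and $R^{ab}$ be the covariant derivative and curvature of $\omega$. Local translations act by $\delta\phi^a=\varepsilon^a$ and $\delta e^a=-{\rm D}\varepsilon^a$, as in \cite{GN}, and leave invariant
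\be f^a={\rm D}\phi^a+e^a .\ee
We add a 1-form $\theta^a$, a second connection $\Omega^{ab}$ for the same Lorentz group with curvature ${\cal R}^{ab}$, a 0-form $p^a$, and 2-forms $B_{ab}$ and $B_a$. These are inert under translations. The action is
\ba\label{action} S&=&\int \big[B_{ab}(R^{ab}-H^2f^af^b)+B_a{\rm D}f^a\big]\nn\\
&+&\frac{\mpl^2}{4}\int\epsilon_{abcd}\,\theta^a\theta^b\big({\cal R}^{cd}-\tfrac12H^2\theta^c\theta^d\big)\nn\\
&+&\int\epsilon_{abcd}\Big[\tfrac16p^a{\rm d}\varphi+\tfrac1{24}\big(\tfrac12p^ep_e-V\big)f^a\Big]f^bf^cf^d\nn\\
&+&\frac{\mpl^2}{4}\,\kappa^2\int\varphi^2\,{\cal W},\ea
where $H\geq0$ and $\kappa>0$ are constants. Unless stated otherwise,
\be\label{hat} V=\tfrac14\lambda(\varphi^2-v^2)^2,\qquad \mu^2\equiv\lambda v^2>0 .\ee
The action is polynomial, uses no metric, and is invariant under $ISO(1,3)\times{\it Diff}$. Matter can be coupled to $\theta^a$. The first line is a BF action \cite{Horowitz} for the $SO(1,4)$ connection with components $(\omega^{ab},Hf^a)$. At $H=0$ it contracts to the BF action of the Poincar\'e group.

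\paragraph*{The Equations of Motion}
We consider invertible $\theta^a$ and $f^a$. Varying $B$ gives
\be R^{ab}=H^2f^af^b,\qquad {\rm D}f^a=0 .\ee
Thus $f_{\mu\nu}$ is locally de Sitter or Minkowski space as a consequence of the field equations. We use the gauge symmetry to set $\phi^a=0$ and to bring $f^a$ to a fixed form.

The equations of $\omega^{ab}$ and $e^a$ read $\mathbb{D}B=J$, where $\mathbb{D}$ is the covariant derivative of the flat connection above. The only source is the 3-form $J_a$ obtained by varying the last two lines of \eqref{action} with respect to $f^a$. The integrability conditions are ${\rm D}J_a=0$ and $f_{[a}J_{b]}=0$. These are the Noether identities for diffeomorphisms and Lorentz rotations, so they follow from the other equations. Hence $B$ exists locally and is unique up to the gauge symmetry $\delta B=\mathbb{D}\eta$. It carries no local degrees of freedom. On $\mathbb{R}\times S^3$ the ten charges $\int_{S^3}J$ must also vanish. They do for $SO(4)$ invariant solutions, since the adjoint representation of $SO(1,4)$ has no $SO(4)$ singlet.

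The equation of $\phi^a$ follows from that of $e^a$. The equation of $\Omega^{ab}$ makes it the spin connection of $\theta^a$, and that of $p^a$ gives $p_a=-f_a^\mu\partial_\mu\varphi$. What remains is
\ba\label{reduced} S&=&\frac{\mpl^2}{2}\int{\rm d}^4x\sqrt{-g}\,\big(R[g]-6H^2+2m^2{\cal U}\big)\nn\\
&-&\int{\rm d}^4x\sqrt{-f}\,\big(\tfrac12f^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi+V\big),\ea
with $m=\kappa\varphi$. This differs from mass-varying massive gravity \cite{DAmico,HPZ} in that the Higgs kinetic and potential terms are built with $f$. The Higgs field acts on $g$ only through the mass term, and ${\cal U}$ starts at second order in ${\cal K}$. Therefore
\be\label{background} g_{\mu\nu}=f_{\mu\nu},\qquad \Box\varphi=V'(\varphi)\ee
is an exact solution for every solution $\varphi$ of the scalar equation.

\paragraph*{The General Relativity Phase}
At $\varphi=0$ the last line of \eqref{action} vanishes together with its first variation. The equations of $(\theta,\Omega)$ are those of General Relativity with $\Lambda=3H^2$. They are invariant under diffeomorphisms and Lorentz rotations that act on these fields alone.

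\paragraph*{The Higgs Phase}
A non-zero $\varphi$ breaks this extra symmetry and locks $\theta^a$ to $f^a$. The vacuum $\varphi=v$, $g=f$ preserves the diagonal Poincar\'e or de Sitter group. It contains a graviton of mass $m_0=\kappa v$ and a Higgs scalar of mass squared $2\mu^2$. The parameters $m_0$, $\alpha_3$ and $\alpha_4$ are all free.

The Boulware-Deser mode is absent non-linearly, by the argument used in \cite{HPZ}. For constant $m$ and any $f$, it is shown in \cite{HRS,HR} that after the shift is eliminated the Hamiltonian is linear in the lapse. Its coefficient ${\cal C}$ is a constraint, and $\{{\cal C}(x),{\cal C}(y)\}$ vanishes when ${\cal C}=0$. The elimination is algebraic, so linearity holds for any $m(x)\neq0$. The Higgs Hamiltonian contains neither lapse nor shift, and ${\cal C}$ does not contain the Higgs momentum. The bracket of two smeared constraints is of first order in derivatives, so by antisymmetry it equals $\int(N_1\partial_iN_2-N_2\partial_iN_1)X^i$. A derivative of $m$ can only multiply $N_1N_2$, and such terms cancel. Hence $X^i$ is the same as for constant $m$ and vanishes with ${\cal C}$. Preserving ${\cal C}$ in time then gives a second constraint, which leaves at most $(12+2-2)/2=6$ degrees of freedom. We now find all six.

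\subsection*{Fluctuations with a Varying Mass}
Expand around \eqref{background} with $g_{\mu\nu}=f_{\mu\nu}+h_{\mu\nu}$. Indices and derivatives now refer to $f$, and the measure is understood. At quadratic order $\delta\varphi$ is a canonical scalar of mass squared $V''$, and it does not mix with $h_{\mu\nu}$. The rest is the Fierz-Pauli action with a variable mass,
\be\label{S2} S_2[h]=-\frac{\mpl^2}{4}\int h^{\mu\nu}\big({\cal E}_{\mu\nu}(h)+\tfrac12m^2\bar h_{\mu\nu}\big).\ee
Here $h=h^\mu{}_\mu$, $\bar h_{\mu\nu}=h_{\mu\nu}-f_{\mu\nu}h$, and ${\cal E}_{\mu\nu}$ is the linearization of $G_{\mu\nu}+3H^2g_{\mu\nu}$. The operator ${\cal E}$ is self-adjoint, annihilates $\nabla_{(\mu}\xi_{\nu)}$, and has trace
\be\label{trace} {\cal E}^\mu{}_\mu=-\nabla^\mu\nabla^\nu\bar h_{\mu\nu}+3H^2h .\ee
Nothing in this section depends on how $m(x)$ is produced.

Where $m\neq0$, define $L=1/m^2$ and
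\be\label{Z} Z^{\mu\nu}=\big(\tfrac32-3H^2L-\Box L\big)f^{\mu\nu}+\nabla^\mu\nabla^\nu L .\ee
Since the Ricci tensor of $f$ is $3H^2f_{\mu\nu}$, commuting derivatives gives $\nabla_\mu Z^{\mu\nu}=0$. We show that {\it the helicity-2 and helicity-1 modes propagate on $f^{\mu\nu}$ with positive kinetic terms, and the helicity-0 mode propagates on $Z^{\mu\nu}$}.

\paragraph*{The Helicity-0 Mode}
For constant mass this mode is isolated by a St\"uckelberg field and a Weyl shift \cite{AGS}. The generalization we need is
\ba\label{P} P_{\mu\nu}&=&\pi f_{\mu\nu}+2L\nabla_\mu\nabla_\nu\pi-2\pi\nabla_\mu\nabla_\nu L\nn\\
&=&\pi f_{\mu\nu}+2\nabla_{(\mu}\big(L\nabla_{\nu)}\pi-\pi\nabla_{\nu)}L\big).\ea
The second form, together with \eqref{trace}, gives
\be \int P^{\mu\nu}{\cal E}_{\mu\nu}(h)=\int\big(-\bar h^{\mu\nu}\nabla_\mu\nabla_\nu\pi+3H^2\pi h\big).\ee
The first form gives
\ba \tfrac12m^2P^{\mu\nu}\bar h_{\mu\nu}&=&\bar h^{\mu\nu}\nabla_\mu\nabla_\nu\pi-\tfrac32m^2\pi h\nn\\
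&-&m^2\pi\,\bar h^{\mu\nu}\nabla_\mu\nabla_\nu L .\ea
The derivatives of $\pi$ cancel in the sum. Thus, for every $h_{\mu\nu}$,
\be\label{identity} \int P^{\mu\nu}\big({\cal E}_{\mu\nu}+\tfrac12m^2\bar h_{\mu\nu}\big)=-\int m^2\pi Z^{\mu\nu}h_{\mu\nu}.\ee
In particular, the field equations imply the scalar constraint $Z^{\mu\nu}h_{\mu\nu}=0$, besides the four constraints $\nabla^\mu(m^2\bar h_{\mu\nu})=0$. Since $S_2$ is quadratic, \eqref{identity} also gives
\be\label{shift} S_2[h+P]=S_2[h]+\frac{\mpl^2}{4}\int m^2\pi Z^{\mu\nu}(2h_{\mu\nu}+P_{\mu\nu}).\ee

Now write $h_{\mu\nu}=\hat h_{\mu\nu}+2\nabla_{(\mu}A_{\nu)}+P_{\mu\nu}$ and $F_{\mu\nu}=2\nabla_{[\mu}A_{\nu]}$. We use \eqref{shift}, the conservation of $Z^{\mu\nu}$, and
\ba &&4\nabla_{(\mu}A_{\nu)}\nabla^{\mu}A^{\nu}-4(\nabla\!\cdot\!A)^2\nn\\
&&\qquad=F_{\mu\nu}F^{\mu\nu}+4\nabla_\mu Y^\mu-12H^2A_\mu A^\mu,\ea
where $Y^\mu=A^\nu\nabla_\nu A^\mu-A^\mu\nabla\!\cdot\!A$. The result, with no approximation, is
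\ba\label{demixed} S_2&=&\frac{\mpl^2}{4}\int\Big[-\hat h^{\mu\nu}{\cal E}_{\mu\nu}(\hat h)-\tfrac12m^2F_{\mu\nu}F^{\mu\nu}\nn\\
&&\qquad\qquad-2Z^{\mu\nu}\partial_\mu\pi\partial_\nu\pi+{\cal L}_1\Big].\ea
The remainder has at most one derivative of the fluctuations:
\ba\label{L1} {\cal L}_1&=&-\tfrac12m^2(\hat h^{\mu\nu}-f^{\mu\nu}\hat h)(\hat h_{\mu\nu}+4\nabla_\mu A_\nu)\nn\\
&+&2m^2\pi Z^{\mu\nu}(\hat h_{\mu\nu}+2\nabla_\mu A_\nu)\nn\\
&+&2Y^\mu\nabla_\mu m^2+6H^2m^2A_\mu A^\mu\nn\\
&+&m^2Z^{\mu\nu}(f_{\mu\nu}-2\nabla_\mu\nabla_\nu L)\,\pi^2 .\ea

\paragraph*{The Stability Condition}
We must check that ${\cal L}_1$ cannot alter the kinetic terms through the gauge constraints. The decomposition of $h_{\mu\nu}$ is invariant under
\ba \delta\hat h_{\mu\nu}&=&2\nabla_{(\mu}\zeta_{\nu)}-\chi f_{\mu\nu},\qquad \delta\pi=\chi,\nn\\
\delta A_\mu&=&-\zeta_\mu-L\nabla_\mu\chi+\chi\nabla_\mu L .\ea
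Take the gauge functions $G_\nu=\nabla^\mu\hat h_{\mu\nu}-\frac12\nabla_\nu\hat h$ and $G=\nabla\!\cdot\!A$. They transform as
\ba \delta G_\nu&=&(\Box+3H^2)\zeta_\nu+\nabla_\nu\chi,\nn\\
\delta G&=&-L\Box\chi+\chi\Box L-\nabla\!\cdot\!\zeta .\ea
This is a system of wave equations on $f$, so the gauge $G_\nu=G=0$ can be reached. Add the usual gauge fixing terms, quadratic in $G_\nu$ and in $mG$. The Noether identities then give the adjoint wave system for $(G_\nu,m^2G)$, so the gauge conditions propagate. The gauge fixed equations have the diagonal principal part
\be \Box\hat h_{\mu\nu},\qquad \Box A_\mu,\qquad Z^{\mu\nu}\nabla_\mu\nabla_\nu\pi ,\ee
and ${\cal L}_1$ contributes only terms of lower order. At short wavelengths we thus have the two polarizations of a massless graviton, the two of a Maxwell field, and the scalar $\pi$. The last is physical, since it carries $h_{\mu\nu}\simeq2L\nabla_\mu\nabla_\nu\pi$.

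Fix a time slicing with unit normal $n_\mu$. We call a background {\it healthy} if it has no ghost and no gradient instability at short wavelengths. By \eqref{demixed}, a background with $m^2>0$ is healthy if and only if
\be\label{criterion} Z^{\mu\nu}n_\mu n_\nu<0,\quad Z^{\mu\nu}\ \mbox{has signature}\ (-+++).\ee
The linear equations are then a hyperbolic system with a well-posed Cauchy problem. If $Z^{\mu\nu}n_\mu n_\nu>0$, the field $\pi$ is a ghost.

For a homogeneous $m(t)$, on a slicing with Hubble rate ${\cal H}(t)$, we have $\Box L=-\ddot L-3{\cal H}\dot L$. In an orthonormal frame $\nabla_i\nabla_jL=-{\cal H}\dot L\delta_{ij}$, so $Z^{\mu\nu}={\rm diag}(-Z_t,Z_s,Z_s,Z_s)$ with
\ba\label{Zt} Z_t&=&\tfrac32-3H^2L+3{\cal H}\dot L,\\
\label{Zs} Z_s&=&\tfrac32-3H^2L+2{\cal H}\dot L+\ddot L .\ea
Both must be positive. For constant mass this is the Higuchi bound $m^2>2H^2$, so the Higgs vacuum is healthy when $m_0^2>2H^2$.

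\subsection*{Masses from a Rolling Higgs Field}
Take $H>0$, use units with $H=1$, and work in global de Sitter space,
\be {\rm d}s^2=-{\rm d}t^2+\cosh^2t\,{\rm d}\Omega_3^2,\qquad {\cal H}=\tanh t .\ee
Our main result is the following. {\it For the potential \eqref{hat}, with any $\lambda,v>0$, there are solutions with $\varphi>0$ that tend to $0$ as $t\to-\infty$ and to $v$ as $t\to+\infty$, and each has a threshold $\kappa_*$ such that it is healthy at all times for every $\kappa>\kappa_*$.} This holds for all $\mpl$, $\alpha_3$ and $\alpha_4$.

\paragraph*{The Trajectory}
The background equations
\be\label{roll} \ddot\varphi+3{\cal H}\dot\varphi=\mu^2\varphi-\lambda\varphi^3,\qquad \dot{\cal H}=1-{\cal H}^2\ee
form an autonomous system that does not contain $\kappa$. Its fixed point $(\varphi,\dot\varphi,{\cal H})=(0,0,-1)$ has eigenvalues $2$, $\Delta$ and $3-\Delta$, where
\be \Delta=\tfrac32+\sqrt{\tfrac94+\mu^2}>3 .\ee
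The unstable manifold is a smooth surface, locally a graph over $(\varphi,{\cal H})$. It contains the invariant line $\varphi=\dot\varphi=0$, so it has the form $\dot\varphi=\varphi\,\rho(\varphi,{\cal H})$ with $\rho$ smooth and $\rho(0,-1)=\Delta$. Fix an early time and take the solution on this surface that has $\varphi=\varphi_-$ there, with $\varphi_->0$ small. Along it $\rho=\dot\varphi/\varphi$ obeys
\be\label{riccati} \dot\rho=\mu^2-\lambda\varphi^2-\rho^2-3{\cal H}\rho .\ee
As $t\to-\infty$ we have $\varphi\to0^+$, $\rho\to\Delta$ and $\dot\rho\to0$.

Consider first \eqref{riccati} in the limit $\varphi_-=0$, where $\varphi\equiv0$. Then $\rho$ stays positive, because $\dot\rho=\mu^2$ at $\rho=0$. It stays finite because of the term $-\rho^2$. It cannot remain at or above $\mu$ for all $t\geq1$, since then $\dot\rho\leq-3\mu\tanh1$. Hence $0<\rho(t_1)<\mu$ at some time $t_1\geq1$.

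By continuity, for small $\varphi_->0$ the field is positive up to $t_1$, and the energy
\ba E&=&\tfrac12\dot\varphi^2+V(\varphi)-V(0)\nn\\
&=&\tfrac12\varphi^2\big(\rho^2-\mu^2+\tfrac12\lambda\varphi^2\big)\ea
is negative at $t_1$. Afterwards $\dot E=-3{\cal H}\dot\varphi^2\leq0$. The motion is therefore confined to a compact subset of the well $\varphi>0$. The only invariant set there on which $\dot E=0$ has $\varphi=v$, so $\varphi\to v$ by LaSalle's invariance principle.

\paragraph*{Absence of Instabilities}
With $L=1/(\kappa\varphi)^2$ we have $\dot L=-2\rho L$ and $\ddot L=(4\rho^2-2\dot\rho)L$. Equations \eqref{Zt} and \eqref{Zs} become
\ba Z_t&=&\tfrac32-3L\,(1+2{\cal H}\rho),\\
Z_s&=&\tfrac32+L\,(4\rho^2-2\dot\rho-4{\cal H}\rho-3).\ea
As $t\to-\infty$ the coefficients of $L$ tend to
\be\label{past} 3(2\Delta-1)\quad\mbox{and}\quad(2\Delta-1)(2\Delta+3),\ee
which are both positive. So there is a time $t_0$, independent of $\kappa$, before which $Z_t$ and $Z_s$ exceed $3/2$. For $t\geq t_0$ the functions $\varphi^{-2}$, $\rho$ and $\dot\rho$ are bounded and independent of $\kappa$. Hence $Z_t,Z_s\geq\frac32-C/\kappa^2$ for some constant $C>0$. Both are positive at all times if $\kappa^2>\kappa_*^2=2C/3$, which proves the result.

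The Higuchi ghost is avoided because, while the mass is small, the term $3{\cal H}\dot L$ in \eqref{Zt} is positive and outweighs $-3H^2L$.

\paragraph*{A Solution in Closed Form}
With another potential the threshold can be found exactly. For $0<c\leq1$ put
\be\label{explicit} \frac{\varphi^2}{v^2}=y=\frac{1}{1+cw},\qquad w=e^{-2t}.\ee
Then $\dot\varphi=(1-y)\varphi$ and $\ddot\varphi=(1-y)(1-3y)\varphi$. This solves the Higgs equation if
\be V'=\varphi(1-y)\Big[3y-1-3\,\frac{(1+c)y-1}{1-(1-c)y}\Big],\ee
where the fraction is ${\cal H}$ expressed through $y$. The potential is smooth on the range traversed, with minima at $0$ and $v$. For $c=1$ it is the polynomial $V=\varphi^2(1-\frac54y+\frac12y^2)$. The contraction of the universe drives the field over the barrier.

Here $L=(1+cw)/m_0^2$ and ${\cal H}=(1-w)/(1+w)$, which give
\ba Z_t&=&\frac32-\frac{3(1+c)}{m_0^2}+\frac{3c}{m_0^2}\,\frac{(1-w)^2}{1+w},\\
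Z_s&=&\frac32-\frac{3(1+c)}{m_0^2}+\frac{c}{m_0^2}\,\frac{3+5w^2}{1+w}.\ea
The last terms are non-negative, and the one in $Z_t$ vanishes at $t=0$. Restoring $H$, the transition is healthy at all times if and only if
\be m_0^2>2(1+c)H^2 .\ee
For the polynomial potential this is $m_0>2H$. Taking $c$ small shows that {\it every dRGT vacuum with $m_0^2>2H^2$ is the end point of a healthy transition for a suitable potential}.

\paragraph*{The Massless Limit}
In the far past of these solutions $Z^{\mu\nu}$ grows as $H^2L$, and the logarithmic derivatives of $m$ stay bounded. Up to constant factors, the normalized fields are $mA_\mu$ and $H\pi/m$. In terms of them, every term of \eqref{L1} that contains $\hat h_{\mu\nu}$ vanishes at least as fast as $m$, and the others stay finite. A conserved source couples through $\frac12(\hat h_{\mu\nu}T^{\mu\nu}+\pi T^\mu{}_\mu)$, whose second term also vanishes as $m$.

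The linear theory therefore begins as a massless graviton, three decoupled polarizations and the Higgs field. It ends as a massive graviton and the Higgs field. The number of modes is six throughout, and there is no van Dam-Veltman-Zakharov discontinuity along the solution. A similar continuity is known for constant mass in anti-de Sitter space \cite{KMP,Porrati}.

\subsection*{Constraints on the Transition}
We now use \eqref{criterion} to see which features of these solutions are forced. All statements concern the backgrounds \eqref{background}, and they hold for any Higgs potential.

\paragraph*{Expansion}
Let $m$ be homogeneous, with ${\cal H}\geq0$ and $m^2\leq2H^2$ at some time. Then $Z_t>0$ requires
\be {\cal H}\dot L>H^2L-\tfrac12\geq0 ,\ee
so the mass is decreasing. A healthy homogeneous solution can therefore cross the Higuchi gap upwards only while the universe contracts.

\paragraph*{The Speed of the Helicity-0 Mode}
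Along a null geodesic with affine parameter $\sigma$ and tangent $\ell^\mu$, equation \eqref{Z} gives $Z^{\mu\nu}\ell_\mu\ell_\nu={\rm d}^2L/{\rm d}\sigma^2$. If the helicity-0 mode is nowhere faster than light, this is never positive. A positive concave function on a complete geodesic is constant, and any two points are joined by a broken null geodesic. Hence every healthy background with non-constant mass is superluminal somewhere.

In our solutions the speed is bounded. By \eqref{past} its square tends to $1+2\Delta/3$ in the past, and it tends to $1$ in the future. Since $t$ is a time function for both cones, there are no closed causal curves.

\paragraph*{Flat Space from Contraction}
At $H=0$ a homogeneous background has $Z_t=3/2$ and $Z_s=3/2+\ddot L$. The potential \eqref{hat} admits the solution $\varphi=\sqrt2v/\cosh\mu t$, for which
\be Z_s=\tfrac32+(\mu/m_0)^2\cosh2\mu t .\ee
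This is healthy for every $\kappa$, so the mass can be switched on in Minkowski space too. However, energy conservation returns the field to the origin. The de Sitter expansion is what lets it settle at $v$.

One might try instead to end the symmetric phase by nucleating a bubble. On a slice of constant Minkowski time, the absence of a ghost requires
\be \nabla^2L<\tfrac32 \ee
wherever $m\neq0$. Choose the origin at a point with $m\neq0$. Then $L-r^2/4$ is superharmonic, so the mean of $L$ over a sphere obeys
\be\label{mean} \langle L\rangle_r\leq L(0)+\tfrac14r^2\ee
as long as the ball contains no zero of $m$.

Suppose there is a zero, and let ${\bf r}_1$ be a nearest one. Since $\varphi$ is smooth, $L$ is bounded below near ${\bf r}_1$ by a positive multiple of $|{\bf r}-{\bf r}_1|^{-2}$. This is not integrable on a sphere through ${\bf r}_1$. Thus $\langle L\rangle_r$ diverges as $r\to|{\bf r}_1|$, contradicting \eqref{mean}. It follows that {\it on a ghost-free slice the mass vanishes everywhere or nowhere}. In the second case \eqref{mean} holds for all $r$, so $m$ cannot fall faster than $1/r$. This excludes the usual bubbles, whose tails are exponential.

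For a Lorentz invariant bubble the conclusion does not depend on the slicing. At a point with $t=0$ and $r>0$, the tensor $Z^{\mu\nu}$ restricted to the three directions orthogonal to $x^\mu$ is $(\frac32-\nabla^2L)\eta^{\mu\nu}$. If this factor is negative, $Z^{\mu\nu}$ has two negative directions and violates \eqref{criterion}. The coefficient in \eqref{mean} is also optimal for general mass profiles: $L=L_0+\alpha x^\mu x_\mu$ gives $Z^{\mu\nu}=(\frac32-6\alpha)\eta^{\mu\nu}$, which is healthy wherever $L>0$ for every $\alpha<1/4$.

\subsection*{Conclusion}
The dRGT theory, with any parameters, is the Higgs phase of the metric-free action \eqref{action}, and this phase can be reached from General Relativity by classical evolution. The graviton acquires its mass on an exact solution, passes through the Higuchi gap, and has no ghost or gradient instability on the way. The tensor \eqref{Z} decides which other histories of the mass are allowed on the same backgrounds.

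These results have limits. The stability we proved is linear and concerns short wavelengths. Our Higgs field affects the metric only through the mass term, and we have not treated backgrounds with $g\neq f$. The construction does not raise the cutoff, in agreement with \cite{BHR}. Moreover, the usual estimates of the strong coupling scale vanish with $m$, so the earliest part of each transition is established as a classical solution only.

\end{document}
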